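\documentclass{amsart}
\usepackage{a4}
\usepackage{amsmath,amssymb,longtable}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\KKK{{\mathcal K}}
\newcommand\RRR{{\mathcal R}}
\newcommand\OOO{{\mathcal O}}
\newcommand\SSS{{\mathcal S}}
\newcommand\EEE{{\mathcal E}}
\newcommand\VVV{{\mathcal V}}
\newcommand\eps{\varepsilon}
\newcommand\bz{\bar 0}
\newcommand\bo{\bar 1}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
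\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\newcommand\mat[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand\tall{\rule[-19pt]{0pt}{44pt}}

\begin{document}

\title[Fano threefolds with $\CC^*$-action and five critical lines]
{On canonical Fano threefolds with $\CC^*$-action and five critical lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the canonical Fano threefolds with a $\CC^*$-action of finite isotropy order at most two whose maximal orbit quotient is $\PP_2$ with five critical lines, no four of them concurrent. The proof is by hand, needs no bound on the Picard number and reduces to one linear equation in non-negative integers. For divisor class groups of rank at most two, it reproves and corrects the classification of Hische and Wrobel: fourteen families have to be added to their list.
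\end{abstract}

\maketitle

\section{Introduction}

This article is about singular complex Fano threefolds on which a torus acts. Such an action often brings a classification within reach. The canonical toric Fano threefolds are known~\cite{Ka}, and so are the $\QQ$-factorial terminal ones of Picard number one with an action of a two-dimensional torus~\cite{BHHN}. For actions of $\CC^*$, which have complexity two, there are results on the smooth case~\cite{HHW}, on canonical intrinsic quadrics~\cite{HW18} and on the Gorenstein case of Picard number one~\cite{Gh}. Our subject is the classification by Hische and Wrobel~\cite[Thm.~1.1]{HW}.

We use their terminology. Let a torus $T$ act effectively on a normal projective variety $X$, and let $X_0 \subseteq X$ be the set of points with finite isotropy group. A \emph{maximal orbit quotient} is a rational map $\pi\colon X \dashrightarrow Y$ with $\CC(Y)=\CC(X)^T$ such that $X_0/T \dashrightarrow Y$ becomes a surjective local isomorphism after removing closed sets of codimension at least two on both sides. A prime divisor of $Y$ is \emph{critical} if over it there lie several prime divisors of $X$, or one with non-trivial generic isotropy. If $Y$ is a projective space and the critical divisors are hyperplanes, then $X$ is an \emph{arrangement variety}. It is \emph{general} if the hyperplanes are in general position, and \emph{honestly special} if no torus action makes it a general one. Finally, $X$ has \emph{finite isotropy order at most two} if the generic isotropy group of each prime divisor is infinite or has at most two elements.

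Consider five lines $H_i=V(\ell_i)\subseteq\PP_2$, where $i=0,\ldots,4$, no four of them concurrent. The last condition holds in the honestly special case; see Proposition~\ref{prop:honest}. Given monomials $M_i \in \{y_i^2,\, x_iy_i,\, x_iy_i^2\}$, form the ring
\begin{equation}\label{eq:ring}
\CC[\text{variables of } M_0,\ldots,M_4]\ \big/\
\big\langle \textstyle\sum c_iM_i;\ c\in\CC^5,\ \sum c_i\ell_i=0\big\rangle .
\end{equation}
Write $x$ for the product of those $x_i$ that occur, and $y:=y_0\cdots y_4$. A Fano variety with finitely generated Cox ring is determined by this graded ring and its anticanonical class, and we state the results in these terms.

\begin{theorem}\label{thm:main}
Let $X$ be a canonical Fano arrangement threefold of complexity two and finite isotropy order at most two with five critical lines, no four of them concurrent. Then, after renumbering the lines, $X$ belongs to one of the following series.
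\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
 & \text{monomials } M_i & \text{relation in } \Cl(X) & -\KKK_X\\ \hline
\mathrm{A} & y_i^2 \text{ or } x_iy_i & \deg(y)=2\mu+\deg(S) & \deg(S^2x)\\
\mathrm{B} & \text{arbitrary, at most three squares} & \deg(y)=2\mu & \deg(x)\\
\mathrm{C} & y_i^2 \text{ or } x_iy_i, \text{ with } M_0=x_0y_0 & \deg(y_0y)=3\mu & \deg(x_0x)
\end{array}
\]
The Cox ring $\RRR(X)$ is the ring~\eqref{eq:ring}, with an additional free variable $S$ in series~$\mathrm{A}$. The group $\Cl(X)$ is generated by $\mu$ and the degrees of the variables, and its defining relations are $\deg(M_i)=\mu$ and the one in the table. Conversely, for any five lines with no four concurrent, all these data belong to such a threefold.
\end{theorem}

Three but no four of the lines are concurrent in two cases. We denote them by listing the concurrent triples. With $\{i,j,k,p,q\}=\{0,\ldots,4\}$, the relations of~\eqref{eq:ring} can be scaled to
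\begin{equation}\label{eq:normal}
\begin{array}{rll}
ijk: & M_i+aM_j+M_k, & M_i+M_j+M_p+M_q, \qquad a\ne0,1,\\[2pt]
ijk|ipq: & M_i+M_j+M_k, & M_i+M_p+M_q.
\end{array}
\end{equation}

\begin{theorem}\label{thm:list}
The canonical Fano honestly special arrangement threefolds of complexity two with five critical lines, finite isotropy order at most two and divisor class group of rank at most two form the following $38$ families. We have $M_i=y_i^2$ for $i=2,3,4$, and the remaining data are given by one of the rows below. The columns of $Q$ are the degrees of those of $x_0,y_0,x_1,y_1,y_2,y_3,y_4,S$ that occur.
{\upshape\small
\begin{longtable}{c|c|c|c|c|c}
Row & Series & $M_0,\ M_1$ & $\Cl(X)$ & $Q$ & $-\KKK_X$\\ \hline
\tall (a) & A & $y_0^2,\ y_1^2$ & $\ZZ\times(\ZZ_2)^4$ &
$\mat{1&1&1&1&1&1\\ \bo&\bo&\bo&\bo&\bz&\bz\\ \bo&\bo&\bo&\bz&\bo&\bz\\ \bo&\bo&\bz&\bz&\bz&\bz\\ \bo&\bz&\bo&\bo&\bo&\bz}$ &
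$\mat{2\\ \bz\\ \bz\\ \bz\\ \bz}$\\ \hline
\tall (b) & C & $x_0y_0,\ y_1^2$ & $\ZZ\times(\ZZ_2)^2\times\ZZ_4$ &
$\mat{1&1&1&1&1&1\\ \bo&\bo&\bo&\bz&\bo&\bz\\ \bz&\bz&\bz&\bo&\bo&\bz\\ \bo&\bar3&\bar2&\bz&\bz&\bz}$ &
$\mat{2\\ \bz\\ \bz\\ \bar2}$\\ \hline
\tall (c) & A & $x_0y_0,\ y_1^2$ & $\ZZ^2\times(\ZZ_2)^3$ &
$\mat{-1&1&0&0&0&0&1\\ 1&1&1&1&1&1&1\\ \bo&\bo&\bo&\bo&\bo&\bz&\bz\\ \bo&\bo&\bz&\bz&\bo&\bz&\bz\\ \bo&\bo&\bo&\bz&\bz&\bz&\bz}$ &
$\mat{1\\ 3\\ \bo\\ \bo\\ \bo}$\\ \hline
\tall (d) & C & $x_0y_0,\ x_1y_1$ & $\ZZ^2\times(\ZZ_2)^2$ &
$\mat{-1&1&2&-2&0&0&0\\ 1&1&1&1&1&1&1\\ \bz&\bz&\bz&\bz&\bo&\bo&\bz\\ \bz&\bz&\bo&\bo&\bz&\bo&\bz}$ &
$\mat{0\\ 3\\ \bz\\ \bo}$\\ \hline
\tall (e) & B & $x_0y_0,\ x_1y_1$ & $\ZZ^2\times(\ZZ_2)^2$ &
$\mat{1&-1&-1&1&0&0&0\\ 2&0&1&1&1&1&1\\ \bz&\bz&\bz&\bz&\bo&\bo&\bz\\ \bo&\bo&\bz&\bz&\bz&\bo&\bz}$ &
$\mat{0\\ 3\\ \bz\\ \bo}$\\ \hline
\tall (f) & B & $x_0y_0^2,\ x_1y_1$ & $\ZZ^2\times(\ZZ_2)^2$ &
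$\mat{2&-1&-1&1&0&0&0\\ 2&0&1&1&1&1&1\\ \bz&\bz&\bz&\bz&\bo&\bo&\bz\\ \bz&\bo&\bz&\bz&\bz&\bo&\bz}$ &
$\mat{1\\ 3\\ \bz\\ \bz}$\\ \hline
\tall (g) & B & $x_0y_0^2,\ x_1y_1^2$ & $\ZZ^2\times(\ZZ_2)^2$ &
$\mat{2&-1&-2&1&0&0&0\\ 2&0&0&1&1&1&1\\ \bz&\bz&\bz&\bz&\bo&\bo&\bz\\ \bz&\bo&\bz&\bz&\bz&\bo&\bz}$ &
$\mat{0\\ 2\\ \bz\\ \bz}$\\ \hline
\end{longtable}}
\noindent
There is one family for each non-empty box of the next table, with relations as in~\eqref{eq:normal}. A box shows the numbers under which the family appears in~\cite[Thm.~1.1]{HW}. A star means that its members are isomorphic to none of the varieties listed there.
{\upshape\footnotesize
\[
\renewcommand{\arraystretch}{1.2}\setlength{\arraycolsep}{4pt}
\begin{array}{c|c|c|c|c|c|c|c|c}
 & 012 & 023 & 123 & 234 & 012|034 & 012|134 & 012|234 & 023|124\\ \hline
\text{(a)} & 1 & & & & 2 & & & \\
\text{(b)} & 6 & & & 3 & 4 & & 5 & \\
\text{(c)} & 27,30 & & & 26 & 28 & & 29 & \\
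\text{(d)} & 10,32,33 & 20,22 & 21,23 & 8 & 24 & 25 & 37,39 & 16\\
\text{(e)} & 9,31,34 & 18,19 & & 7 & 11 & & 35,38 & 14\\
\text{(f)} & \ast & \ast & \ast & \ast & \ast & \ast & \ast & \ast\\
\text{(g)} & \ast & \ast & & \ast & \ast & & \ast & \ast
\end{array}
\]}
\end{theorem}

Theorem~\ref{thm:list} is \cite[Thm.~1.1]{HW} with a corrected list. \emph{As printed, that theorem is false}, since the fourteen starred families satisfy its hypotheses. They are lost in \cite[Rem.~7.2]{HW}, where the isotropy bound is taken to imply that all $M_i$ are quadratic. With this as an extra assumption, the printed list is exhaustive, by rows (a) to~(e). Ten of its forty entries are repetitions, and six are not Cox rings of projective varieties; see Remark~\ref{rem:six}. The proof in~\cite{HW} takes the Picard number to be the rank of $\Cl(X)$, as we do in Theorem~\ref{thm:list}. If the rank of $\Pic(X)$ is meant, Theorem~\ref{thm:main} still covers all varieties in question, because it bounds neither rank.

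The argument of~\cite{HW} builds tropical ambient resolutions and the anticanonical complex, bounds the defining matrices case by case, and then computes the complex of every candidate. We need none of these steps. We read off all discrepancies from one piecewise linear function of one variable per line. Evaluating these functions at $\pm1$ yields an equation
\[
e_0+\dots+e_4+\delta(1)+\delta(-1)=6
\]
in integers $e_i\ge1$ and $\delta(\pm1)\ge0$, whose solutions give the three series.

The tools have well-known precursors. For invariant valuations and divisors, see Timashev~\cite{Ti} and Petersen--S\"u\ss~\cite{PS}. Our functions are a version over $\PP_2$ of the divisorial polytopes of Ilten and S\"u\ss~\cite{IS11,IS17}. Ilten, Mishna and Trainor~\cite{IMT} used these to bound the number of critical points of Gorenstein Fano varieties of complexity one. Liendo and S\"u\ss~\cite{LS} relate discrepancies to a boundary divisor on the quotient, and our formula is a dual counterpart of the anticanonical complex of~\cite{BHHN,HW18}. We prove what we need of this. Besides textbook facts, we quote only the description of Cox rings by Hausen and S\"u\ss~\cite{HS}, which translates our answer into the form stated above.

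Section~\ref{sec:slopes} encodes an arrangement threefold by five finite sets of rational numbers and a set of signs. Section~\ref{sec:disc} expresses the Fano property and the discrepancies through these data. Theorems~\ref{thm:main} and~\ref{thm:list} are proved in Sections~\ref{sec:main} and~\ref{sec:list}.

\tableofcontents

\section{Arrangement threefolds and their Cox rings}\label{sec:slopes}

Here we collect standard facts on invariant divisors and fix notation. Examples~\ref{ex:one} and~\ref{ex:two} follow a variety from row~(f). Throughout, $T=\CC^*$, and $X$ is a normal projective threefold with an effective $T$-action such that $\CC(X)^T=\CC(\PP_2)$. Then $X$ contains an invariant open set $U\times T$ with $U\subseteq\PP_2$ open. Thus, its function field is $F:=\CC(\PP_2)(t)$ with $t$ of weight one. The non-invariant prime divisors of $X$ correspond to the maximal ideals of $\CC(\PP_2)[t^{\pm1}]$, so they do not depend on~$X$. We identify prime divisors with their valuations.

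\begin{construction}\label{constr:val}
Let $E$ be a prime divisor on a smooth birational model of $\PP_2$, let $m=d/l\in\QQ$ be in lowest terms with $l\ge1$, and let $\eps=\pm1$. For non-zero $f_k\in\CC(\PP_2)$ set
\[
\nu_{E,m}\Big(\sum f_kt^k\Big):=\min_k\,(l\ord_E(f_k)+dk),
\qquad
\nu_\eps\Big(\sum f_kt^k\Big):=\min_k\,\eps k .
\]
These valuations are monomial in $t$ and a local equation of $E$, hence divisorial. They are all the $T$-invariant divisorial valuations of $F$. Indeed, such a valuation assigns to a sum of terms of distinct weights the minimum of their values, and its restriction to $\CC(\PP_2)$ is trivial or a multiple of some $\ord_E$.

If $\nu_{E,m}$ is a prime divisor $D$ of $X$, then the weights occurring in $\CC(D)$ form the group $l\ZZ$, so $D$ has generic isotropy of order~$l$. If $\nu_\eps$ is a prime divisor of~$X$, then it is fixed pointwise. Comparing the local rings of $X_0/T$ and $\PP_2$ in codimension one, we see that $X\dashrightarrow\PP_2$ is a maximal orbit quotient if and only if the $E$ occurring in the prime divisors $\nu_{E,m}$ of $X$ are precisely the irreducible curves of~$\PP_2$.
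\end{construction}

\begin{construction}\label{constr:slopes}
Let $X$ be an arrangement threefold with critical lines $H_0,\ldots,H_4$. Call $m$ a \emph{slope} of a curve $C\subseteq\PP_2$ if $\nu_{C,m}$ is a prime divisor of $X$. A non-critical curve has a single slope, which is an integer and is zero for almost all curves. Multiplying $t$ by a suitable element of $\CC(\PP_2)$, we make it zero for all non-critical curves. The \emph{slope data} of $X$ are then
\[
\SSS_i:=\{\text{slopes of }H_i\},
\qquad
\EEE:=\{\eps;\ \nu_\eps\text{ is a prime divisor of }X\}.
\]
Abstractly, slope data consist of a set $\EEE\subseteq\{\pm1\}$ and non-empty finite sets $\SSS_0,\ldots,\SSS_4\subseteq\QQ$, none of which is a single integer. They define a set $\VVV$ of valuations of $F$: the $\nu_{H_i,m}$ with $m\in\SSS_i$, the $\nu_{C,0}$ for all other curves $C$, the $\nu_\eps$ with $\eps\in\EEE$, and the non-invariant prime divisors. For the slope data of $X$, this is the set of all prime divisors of~$X$. Finite isotropy order at most two means $\SSS_i\subseteq\frac12\ZZ$ for all $i$.
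\end{construction}

\begin{remark}\label{rem:cox}
Introduce a variable $T_{i,m}$ for each $m=d/l\in\SSS_i$ and a variable $S_\eps$ for each $\eps\in\EEE$, graded by the classes of the corresponding divisors. Set $M_i:=\prod_m T_{i,m}^{\,l}$. The group $\Cl(X)$ is the group of invariant divisors modulo the divisors of the functions $ft^k$, where $f\in\CC(\PP_2)$. Hence it is generated by the degrees of the variables and the class $\mu$ of the pullback of a line, with defining relations
\begin{equation}\label{eq:cl}
\deg(M_i)=\mu,
\qquad
\sum_i\sum_{d/l\in\SSS_i}d\deg(T_{i,d/l})+\sum_{\eps\in\EEE}\eps\deg(S_\eps)=0 .
\end{equation}
The last one comes from $\ddiv(t)$. By \cite[Thm.~1.2]{HS}, applied with quotient $\PP_2$, there is an isomorphism of $\Cl(X)$-graded rings
\[
\RRR(X)\ \cong\ \RRR(\PP_2)[T_{i,m},S_\eps]\,/\,\langle M_i-\ell_i;\ i=0,\ldots,4\rangle .
\]
If the $\ell_i$ span the linear forms, we can eliminate the coordinates of $\PP_2$, which leaves the relations of~\eqref{eq:ring}.
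\end{remark}

\begin{example}\label{ex:one}
Take $\SSS_0=\{\frac12,1\}$, $\SSS_1=\{0,1\}$, $\SSS_2=\SSS_3=\SSS_4=\{-\frac12\}$ and $\EEE=\emptyset$. For the arrangement $012|034$, the relations are
\[
x_0y_0^2+x_1y_1+y_2^2,\qquad x_0y_0^2+y_3^2+y_4^2 .
\]
\end{example}

\section{Anticanonical sections and discrepancies}\label{sec:disc}

We attach piecewise linear functions to slope data and show that they govern the Fano property and the discrepancies. We write $a_X(\nu)$ for the log discrepancy of $X$ at~$\nu$, so $X$ is canonical if and only if $a_X(\nu)\ge1$ for all divisorial $\nu$. As $X$ has an equivariant resolution, it suffices to test the invariant ones. Similarly, $a_E(B)$ denotes the log discrepancy of a pair $(\PP_2,B)$ at $E$, where $B$ is any $\QQ$-divisor. Intervals are taken in $\QQ$.

\begin{construction}
Given slope data, set for $u\in\QQ$ and $m=d/l$ in lowest terms
\[
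b_m(u):=1-\frac1l+mu,\qquad
\beta_i(u):=\max_{m\in\SSS_i}b_m(u),\qquad
B(u):=\sum_i\beta_i(u)H_i .
\]
The function $\delta:=3-\beta_0-\dots-\beta_4$ is concave, so we obtain an interval
\[
I:=\{u\in\QQ;\ \delta(u)\ge0\text{ and }\eps u\le1\text{ for all }\eps\in\EEE\}.
\]
\end{construction}

\begin{proposition}\label{prop:disc}
Let $X$ as in Construction~\ref{constr:slopes} be Fano.
\begin{enumerate}
\item
For each $m\in\SSS_i$, the equation $\beta_i(u)=b_m(u)$ has at least two solutions $u\in I$. For each $\eps\in\EEE$, we have $\delta(\eps)>0$.
\item
The interval $I$ is bounded, and for all valuations of Construction~\ref{constr:val} we have
\[
a_X(\nu_{E,m})=\max_{u\in I}\ l\big(a_E(B(u))+mu\big),
\qquad
a_X(\nu_\eps)=\max_{u\in I}\ \eps u .
\]
\end{enumerate}
\end{proposition}

The following converse is needed only to show that the listed varieties exist.

\begin{proposition}\label{prop:exist}
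Consider slope data on five lines which are not all concurrent. Assume that $I$ is bounded, that $\delta(0)>0$, and that the conditions in Proposition~\ref{prop:disc}~\textup{(i)} hold. Then these are the slope data of a Fano arrangement threefold.
\end{proposition}

\begin{example}\label{ex:two}
In Example~\ref{ex:one} we get $\delta(u)=\min(1+u,\,1,\,(3-u)/2)$ and $I=[-1,3]$. The functions $\beta_0$ and $\beta_1$ break at the interior points $1$ and $0$ of $I$. So the data belong to a Fano threefold.
\end{example}

Both proofs rest on a description of the homogeneous anticanonical sections. A homogeneous rational $N$-canonical form on $X$ has the shape $\eta=t^k(dt/t)^N\wedge\eta_0$, where $\eta_0$ is a rational $N$-canonical form on $\PP_2$. For given $N\ge1$, it is determined up to a scalar by
\[
u:=k/N,\qquad B:=-\ddiv(\eta_0)/N .
\]
Every pair of a rational number $u$ and a $\QQ$-divisor $B$ of degree three arises for some~$N$. The form $\eta$ has order zero along the non-invariant prime divisors, and
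\begin{equation}\label{eq:order}
1+\frac{\ord_\nu(\eta)}{N}=
\begin{cases}
l\,(a_E(B)+mu), & \nu=\nu_{E,m},\\
\eps u, & \nu=\nu_\eps .
\end{cases}
\end{equation}
To see this, take coordinates $z,z'$ at a general point of $E=V(z)$. Up to a unit, $\eta$~equals $t^kz^{Na_E(B)}(dt/t\wedge dz/z\wedge dz')^N$, and the form in brackets has a simple pole along every divisor that is monomial in $t$ and $z$.

Now, $\eta^{-1}$ is a section of $-NK_X$ if and only if the value~\eqref{eq:order} is at most one for all invariant $\nu\in\VVV$. For $\nu_{C,m}$, this says that the coefficient of $C$ in $B$ is at least $b_m(u)$. So the condition is
\begin{equation}\label{eq:section}
B\ge B(u)\qquad\text{and}\qquad\eps u\le1\ \text{ for all }\eps\in\EEE .
\end{equation}
The section vanishes along an invariant prime divisor precisely when the corresponding inequality is strict. Taking degrees, \eqref{eq:section} implies $u\in I$. Conversely, for $u\in I$ it is satisfied by $B=B(u)+\delta(u)L$ with any line $L$.

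\begin{proof}[Proof of Proposition~\ref{prop:disc}]
Fix a very ample multiple of $-K_X$ and a basis of its space of sections consisting of homogeneous elements.

For (i), let $D$ be an invariant prime divisor. The basis elements not vanishing along $D$ embed $D$. If $D=\nu_{H_i,m}$, then $T$ acts non-trivially on $D$, so these elements have at least two different values $u$. For each of them, the coefficient of $H_i$ in $B$ equals $b_m(u)$ and is at least $\beta_i(u)$, whence $\beta_i(u)=b_m(u)$. If $D=\nu_\eps$, then they all have $u=\eps$. So there are at least two divisors $B\ge B(\eps)$ of degree three, whence $\delta(\eps)>0$.

For (ii), let $\eta^{-1}$ be any homogeneous section of some $-NK_X$, and let $\Delta$ be its divisor of zeros. By the definition of log discrepancies,
\[
a_X(\nu)=1+\frac{\ord_\nu(\eta)}{N}+\frac{\nu(\Delta)}{N}.
\]
The last term is non-negative, and it is zero for a basis element that does not vanish at the generic point of the center of $\nu$. Hence $a_X(\nu)$ is the maximum of~\eqref{eq:order} over all pairs $(u,B)$ satisfying~\eqref{eq:section}. For fixed $u\in I$ we have $a_E(B)\le a_E(B(u))$, with equality for $B=B(u)+\delta(u)L$ and a general line $L$. This gives both formulas, and the second one shows that $I$ is bounded.
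\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $\omega=dt/t\wedge\omega_0$, where $\ddiv(\omega_0)=-3H_0$. Define
\[
R:=\bigoplus_{N\ge0}R_N\tau^N\subseteq F[\tau],
\qquad
R_N:=\{g\in F;\ \nu(g)\ge N\ord_\nu(\omega)\text{ for all }\nu\in\VVV\}.
\]
The $\ell_i$ generate the coordinate ring of $\PP_2$. So, by~\eqref{eq:section}, the ring $R$ is spanned by the Laurent monomials $\ell_0^{c_0}\cdots\ell_4^{c_4}\,t^{-k}(\tau/\ell_0^3)^N$ with
\[
\textstyle\sum c_i=3N\ge0,\qquad
c_i\ge N(1-\frac1l)+mk\ \text{ for }m\in\SSS_i,\qquad
\eps k\le N\ \text{ for }\eps\in\EEE .
\]
Thus $R$ is finitely generated by Gordan's lemma. Since $\delta(0)>0$, all inequalities can be made strict at once, so $R$ has quotient field $F(\tau)$. Since $I$ is bounded, $R_0=\CC$.

Extend each $\nu\in\VVV$ to $F(\tau)$ by $\tilde\nu(\sum g_N\tau^N):=\min(\nu(g_N)-N\ord_\nu(\omega))$. Then $R$ is the intersection of $F[\tau]$ with the valuation rings of the $\tilde\nu$. Therefore $X:=\Proj R$ is a normal projective $T$-variety with function field $F$. Whenever a Krull domain is a locally finite intersection of discrete valuation rings of its quotient field, its localizations at the primes of height one all occur among them and already cut it out~\cite[Thm.~12.3]{Ma}. The valuations defining $F[\tau]$ are trivial on $F$. Hence every prime divisor of $X$ lies in $\VVV$, and $\nu\in\VVV$ is a prime divisor of $X$ if its inequality cannot be omitted from the definition of $R$.

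The non-invariant $\nu\in\VVV$ are prime divisors of $X$ in any case. For each invariant one, we give a pair $(u,B)$ violating its inequality and no other. For $\nu_{H_i,m}$, let $u$ be the midpoint of two solutions of $\beta_i=b_m$ in $I$. No other slope attains the maximum at~$u$, so $B=B(u)-cH_i+(\delta(u)+c)L$ works for small $c>0$ and a general line $L$. For any other curve $C$, take $u=0$ and $B=B(0)-C+(\delta(0)+\deg C)L$. For $\nu_\eps$, take $u$ slightly beyond $\eps$, where still $\delta(u)>0$, and $B=B(u)+\delta(u)L$.

So $\VVV$ is the set of prime divisors of $X$, and $X$ is an arrangement threefold with the given slope data. For sufficiently divisible $N$, the sheaf $\OOO_X(N)$ is invertible and ample. Its stalk at each $\nu\in\VVV$ is given by $\nu(g)\ge N\ord_\nu(\omega)$, so it equals $\OOO_X(-NK_X)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

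We first determine the possible slopes of a single line, and then add up over the five lines.

\begin{lemma}\label{lem:line}
Let $X$ as in Construction~\ref{constr:slopes} be canonical, Fano and of finite isotropy order at most two. Then $[-1,1]\subseteq I$, and each $H_i$ is of one of two kinds:
\begin{enumerate}
\item \emph{split:} $\SSS_i=\{m_i,\,m_i+e_i\}$ with integers $m_i$ and $e_i\ge1$,
\item \emph{double:} $m_i\in\SSS_i\subseteq\{m_i-\frac12,\,m_i,\,m_i+\frac12\}$ with $m_i\in\frac12+\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $a_X(\nu_\eps)\ge1$ and Proposition~\ref{prop:disc}~(ii).

If $\SSS_i\subseteq\ZZ$, then $b_m(u)=mu$ for all $m\in\SSS_i$. A slope other than the largest and the smallest attains $\beta_i$ only at $u=0$, which Proposition~\ref{prop:disc}~(i) forbids. As $H_i$ is critical, it is split.

Now let $m_i\in\SSS_i$ be non-integral, and let $m\in\SSS_i$ be another slope. Let $\eps$ be the sign of $m-m_i$ and set $s:=m_i+\eps/2\in\ZZ$. From $a_X(\nu_{H_i,s})\ge1$ we get $u\in I$ with $\beta_i(u)\le su$. Then $\frac12+m_iu\le su$ gives $\eps u\ge1$, and so $mu\le b_m(u)\le su$ gives $\eps(m-s)\le0$. Since $m\in\frac12\ZZ$, this forces $m=s$.
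\end{proof}

For a double line set $e_i:=1$, and call $m_i\pm\frac12$ its \emph{outer slopes}. The outer slope $m_i+\eps/2$, if present, attains $\beta_i(u)$ precisely for $\eps u\ge1$. Thus, on $[-1,1]$,
\begin{equation}\label{eq:beta}
\beta_i(u)=
\begin{cases}
m_iu+e_i\max(0,u), & H_i\text{ split},\\
m_iu+\frac12, & H_i\text{ double}.
\end{cases}
\end{equation}
In both cases, $\beta_i(1)$ and $\beta_i(-1)$ are integers with sum $e_i$. Hence $\delta(\pm1)$ are integers and
\begin{equation}\label{eq:six}
e_0+\dots+e_4+\delta(1)+\delta(-1)=6 .
\end{equation}
Moreover, $\delta(0)=3-n/2>0$, where $n$ is the number of double lines.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The three series.}
We have $e_i\ge1$, and $\delta(\pm1)\ge0$ by Lemma~\ref{lem:line}. So~\eqref{eq:six} gives $\delta(1)+\delta(-1)\le1$. Inverting the action if necessary, we may assume $\delta(-1)=0$.

If $\delta(\eps)=0$, then $I$ ends at $\eps$, because $\delta$ is concave and $\delta(0)>0$. By Proposition~\ref{prop:disc}~(i), we then have $\eps\notin\EEE$, and no outer slope $m_i+\eps/2$ occurs. This applies to $\eps=-1$, and three cases remain.
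\begin{itemize}
\item[A:] $\delta(1)=1$ and $\EEE=\{1\}$. All $e_i$ equal one. As $I$ ends at $1$, there are no outer slopes.
\item[B:] $\delta(1)=1$ and $\EEE=\emptyset$. All $e_i$ equal one. Let $h$ be the number of double lines without outer slope. For $u>1$, the derivative of $\delta$ is $\delta(1)-\delta(0)-(n-h)/2=h/2-2$. So $I$ is bounded if and only if $h\le3$.
\item[C:] $\delta(1)=0$. Then $\EEE=\emptyset$ and there are no outer slopes. One line, say $H_0$, is split with $e_0=2$, and the other $e_i$ equal one.
\end{itemize}
Write $y_i$ for the variable of the slope $m_i$, and $x_i$ for that of the other slope of $H_i$, if there is one. Then $M_i=x_iy_i$ for a split line, and $M_i=y_i^2$ or $x_iy_i^2$ for a double line. In each case, $H_i$ contributes $\beta_i(1)\mu-e_i\deg(y_i)$ to the last relation of~\eqref{eq:cl}. This relation therefore reads
\[
\textstyle\sum_i e_i\deg(y_i)=(3-\delta(1))\,\mu+\deg(S),
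\]
where the term with $S=S_1$ is present only in case~A. By Remark~\ref{rem:cox}, the Cox ring and the class group are as stated. Apply~\eqref{eq:order} to $N=1$, $u=0$ and $B=H_0+\dots+H_4-2L$. It shows that $-\KKK_X$ is the sum of the degrees of all variables minus $2\mu$, which gives the last column of the table.

\smallskip
\emph{Existence.}
Given monomials from one of the series, choose slope data of the corresponding shape. Shifting $\SSS_0$ by an integer, we achieve $\delta(-1)=0$. Then $\delta(1)$ has the required value by~\eqref{eq:six}. We get $I=[-1,1]$ in cases A and C, and $I=[-1,\,1+2/(4-h)]$ in case~B. So the assumptions of Proposition~\ref{prop:exist} hold, and we obtain a Fano threefold $X$.

\smallskip
\emph{Canonicity.}
Since $[-1,1]\subseteq I$, Proposition~\ref{prop:disc}~(ii) gives $a_X(\nu_\eps)\ge1$ and
\[
a_X(\nu_{E,m})\ge\max\big(g(-1),g(0),g(1)\big),
\qquad
g(u):=l\big(a_E(B(u))+mu\big).
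\]
The divisor $B(0)$ is half the sum of the double lines. Blow up the points that lie on three double lines. The crepant pullback of $B(0)$ is $\frac12\Gamma$, where $\Gamma$ is the simple normal crossing divisor formed by the double lines and the exceptional curves. Such a pair is canonical~\cite[Cor.~2.31]{KM}. Thus $g(0)\ge1$ unless $E$ is a component of $\Gamma$.

Let $E$ be a component of $\Gamma$. As no four lines are concurrent, no split line contains the center of $E$ in $\PP_2$. By~\eqref{eq:beta}, the function $g$ is then affine on $[-1,1]$, so $g(1)+g(-1)=2g(0)=l>0$. Both $g(1)$ and $g(-1)$ are integers, because the divisors $B(\pm1)$ are integral. Hence one of them is at least one.
\end{proof}

\section{Proof of Theorem~\ref{thm:list}}\label{sec:list}

It remains to single out the honestly special varieties and those with small class group.

\begin{proposition}\label{prop:honest}
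A Fano arrangement threefold $X$ of complexity two with five critical lines is honestly special if and only if three, but no four, of these lines are concurrent.
\end{proposition}

\begin{proof}
If no three lines are concurrent, then $X$ is general. If four are, then a one-dimensional torus in $\Aut(\PP_2)$ preserves all five lines. Let it act on $F$ fixing $t$. It preserves $\VVV$, so it acts on the anticanonical ring and hence on $X$. Together with $T$, this gives an action of complexity one with quotient $\PP_1$, for which $X$ is a general arrangement variety.

Now let three, but no four, lines be concurrent. Two concurrent triples share exactly one line, and then there is no room for a third triple. Omitting a line that belongs to all triples, we are left with four lines in general position. So only finitely many automorphisms of $\PP_2$ preserve the arrangement.

Any two maximal orbit quotients $X\dashrightarrow\PP_2$ for $T$ differ by a birational map of $\PP_2$ that is an isomorphism in codimension one, hence by an automorphism. In particular, a torus $T'\supseteq T$ in $\Aut(X)$ acts on $\PP_2$ and preserves the arrangement. It must act trivially, so its orbits in $X$ have dimension at most one, and $T'=T$. As $X$ is Fano, $\Aut(X)$ is a linear algebraic group, and thus every non-trivial subtorus is conjugate to $T$. None of them makes $X$ a general arrangement variety. Nor does the trivial torus, as that would force $X\cong\PP_3$.
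\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By Proposition~\ref{prop:honest}, we have to list the varieties of Theorem~\ref{thm:main} with one or two concurrent triples and class group of rank at most two.

\smallskip
\emph{The rows.}
If $h$ of the $M_i$ are squares, then $\Cl(X)$ has rank $6-h$ in series~A and $5-h$ in series B and~C. This leaves $h=5,4$ for A, then $h=3$ for B, and $h=4,3$ for~C. These are the seven rows.

The relations $\deg(M_i)=\mu$ alone define the product of a free group and $(\ZZ_2)^{h-1}$. The first factor has as a basis the degrees of $y_4$, of the $y_i$ with $M_i$ not a square, and of $S$ if present. The second is generated by the $\deg(y_i/y_4)$ with $M_i$ a square. In row~(b), the remaining relation identifies $2\deg(y_0/y_4)$ with an element of order two. In the other rows, it eliminates the basis element $\deg(S)$ or $\deg(y_1)$. So $\Cl(X)$ is isomorphic to the group displayed. The columns of $Q$ generate that group and satisfy the relations. As a surjective endomorphism of a finitely generated abelian group is bijective, $Q$ is the degree matrix.

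\smallskip
\emph{The columns.}
A concurrent triple gives a linear relation among three of the $\ell_i$, and four lines in general position give one among four, in both cases with non-zero coefficients. Rescaling the variables yields~\eqref{eq:normal}, where $a=1$ would produce a second triple. Up to permuting $2,3,4$, a single triple is determined by which of $0,1$ it contains. Two triples share $0$, or share $1$, or share $2$ and have $0,1$ in the same triple or in different ones. These are the eight columns. The empty boxes are covered by further symmetries: all permutations in row~(a), those fixing $0$ in rows (b) and~(c), and the swap of $0$ and $1$ in rows (e) and~(g).

\smallskip
\emph{Comparison with \cite{HW}.}
For the first number in each box, the degree matrix printed in~\cite{HW} is our $Q$ up to the order of the columns. For the further numbers, the printed columns again generate the group and satisfy the relations of Theorem~\ref{thm:main}, so they define the same graded ring.

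Neither our relations nor those of~\cite{HW} have linear terms. So the variables form minimal systems of homogeneous generators, and their degrees are determined by~$X$ up to an automorphism of $\Cl(X)$. In rows (f) and~(g), the degrees of $x_0$ and $y_1$ lie on the same boundary ray of the effective cone in $\Cl(X)\otimes\QQ$. In every entry of~\cite{HW} with class group $\ZZ^2\times(\ZZ_2)^2$, each boundary ray contains the degree of only one variable. Hence the starred families do not occur there.
\end{proof}

\begin{remark}\label{rem:six}
The entries of~\cite{HW} absent from our table are Nos.~12, 13, 15, 17, 36 and~40. In each of them, exactly one generator degree lies strictly on either side of the ray through $(0,1)$. The moving cone would therefore be this ray, whereas the moving cone of a projective variety has full dimension in $\Cl(X)\otimes\QQ$.
\end{remark}

\begin{example}
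The new varieties of row~(g) have a simple anticanonical model. Here $-\KKK_X=\mu$. The monomials with degree in $\ZZ\mu$ are Laurent monomials in $y$ and the $M_i$. Those with non-negative exponents in all variables are the products of $y$, the $M_i$, $p:=x_0x_1$ and $q:=y_0^2y_1^2$. Therefore
\[
X\ \cong\ V(pq-\ell_0\ell_1,\ y^2-q\,\ell_2\ell_3\ell_4)\ \subseteq\ \PP(1,1,1,1,1,2),
\]
where the coordinates are those of $\PP_2$ followed by $p,q,y$. The torus acts on the last three with weights $-2,2,1$.
\end{example}

\end{document}
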